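\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Theorem A}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Gap}{Gap}

\title{A Short Proof of the Power of Two Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Los and Sauerwald proved that if each ball samples two of $n$ bins and sends $k$ suitable binary queries to each, then with high probability the maximum load exceeds the average by $O(k(\log n)^{1/k})$, however many balls are thrown. We give a self-contained proof of about two pages, which also improves the bound from $1000k(\ln n)^{1/k}$ to $(3k+21)(\ln n)^{1/k}$. The probabilistic part is one induction on time, showing that an exponential moment of the number of balls above each level stays below a moving deterministic profile. The same lemma gives a short proof of the $\log_2\log_2 n+O(1)$ bound for the heavily loaded two-choice process, with polynomially small failure probability.
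\end{abstract}

\section{Introduction}

Balls are placed one at a time into $n$ initially empty bins. Let $X_v(t)$ be the load of bin $v$ after $t$ balls, and let $\Gap(t)=\max_v X_v(t)-t/n$. For an integer $k\ge2$ put
\[
 L=(\ln n)^{1/k},\qquad d_j=2^{-L^j/2}\quad(1\le j\le k-1).
\]
Let $\delta_1,\dots,\delta_k$ be the numbers $d_{k-1},\dots,d_1,\frac12$, rounded up to multiples of $1/n$. Set $\delta_0=0$ and $\delta_{k+1}=1$.

In the \emph{$k$-quantile process}, each ball samples two bins independently and uniformly. For $j=1,\dots,k$ it asks each of them whether it is among the $\delta_jn$ heaviest bins. It joins the one revealed to be lighter, or a random one of the two if their answers agree. The $r$-th heaviest bin therefore receives the ball with probability
\begin{equation}\label{eq:p}
 p_r=\frac{\delta_{j-1}+\delta_j}{n}\qquad\text{for }\delta_{j-1}n<r\le\delta_jn,\quad 1\le j\le k+1.
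\end{equation}
More generally, a process is \emph{$\varepsilon$-relaxed} if its probabilities $p_r$ are nondecreasing in $r$, are at most $6$ times the values \eqref{eq:p} for $r\le\delta_kn$, and satisfy $p_{n/3}\le(1-4\varepsilon)/n$ and $p_{2n/3}\ge(1+4\varepsilon)/n$.

The main theorem of \cite{LS22} is the following.

\begin{known}[Los and Sauerwald]
Let $2\le k\le(\ln\ln n)/\ln(10^4)$, so that $L\ge10^4$. For the $k$-quantile process, and more generally for every $\frac1{12}$-relaxed process,\footnote{The definition of a relaxed process in \cite{LS22} leaves $\varepsilon$ unspecified. The proof there fixes $\varepsilon=1/12$.}
\[
 \Pr\big[\Gap(m)\le1000\,kL\big]\ge1-n^{-3}\qquad\text{for every }m\ge1.
\]
\end{known}

Thus two queries give gap $O(\sqrt{\log n})$. With one query, a separate result of \cite{LS22} shows that the gap reaches $\Omega(\log n/\log\log n)$.

\paragraph{Previous proofs.}
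The proof in \cite{LS22} starts from the drift theorem of Peres, Talwar and Wieder \cite{PTW} for the hyperbolic cosine potential. A second potential and a martingale inequality with bad events turn this into a high-probability bound. The proof then runs a layered induction over shrinking time windows, with two super-exponential potentials per layer. Later work sharpened the drift theorem \cite{LS24} and recast the inductive step as a general concentration theorem \cite{LS23}; see also \cite{Los}. We know of no earlier proof of Theorem~A that avoids this structure.

For the ordinary two-choice process, Azar, Broder, Karlin and Upfal \cite{ABKU} proved the gap bound $\log_2\log_2n+O(1)$ for $m=n$. Berenbrink, Czumaj, Steger and V\"ocking \cite{BCSV} extended it to all $m$, using Markov chain mixing and computer-aided calculations. The simpler proof of Talwar and Wieder \cite{TW} combines \cite{PTW} with layered induction. It loses an additive $O(\log\log\log n)$, and its failure probability is only a negative power of $\log\log n$.

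\paragraph{What is new.}
For $h\in\Z$, let $\nu_h(t)$ be the fraction of bins with $X_v(t)\ge h$. Let $\pi_h(t)$ be the probability, given the history $\mathcal F_t$ of the first $t$ balls, that the next ball goes to one of these bins.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $L\ge30$ and $n^{-1/2}\le\beta\le\frac12$. Suppose that for all $h$ and $t$, the quantities $\pi=\pi_h(t)$ and $\nu=\nu_h(t)$ always satisfy
\begin{align}
 \pi&\le\nu-\beta\nu(1-\nu), \tag{H1}\label{H1}\\
 \pi&\le24\,d_j\,\nu\quad\text{whenever }\nu\le d_j\qquad(1\le j\le k-1). \tag{H2}\label{H2}
\end{align}
Then for every $m\ge1$,
\[
 \Pr\big[\Gap(m)\le(3k+12+3/\beta)L\big]\ge1-n^{-3}.
\]
\end{theorem}

The processes in Theorem~A satisfy these hypotheses with $\beta=\frac13$ (Section~\ref{sec:check}). So Theorem~A holds with $3k+21$ in place of $1000k$, and for a wider range of $k$.

Our main contribution is the proof. It uses no drift theorem, martingale concentration inequality, coupling or conditioning on good events. It needs no preliminary $O(\log n)$ bound and no separate treatment of small $m$. The only results it quotes are the inequalities of Jensen and Markov. Section~\ref{sec:two}, which is not needed for Theorem~A, obtains the two-choice bound of \cite{BCSV} in the same way.

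\paragraph{The idea.}
Let $S_h$ be the number of balls above level $h$. It increases with probability $\pi_h$, which is at most a quadratic $q(\nu_h)$, and $n\nu_h=S_{h-1}-S_h$. This does not give a recursive upper bound on $\E S_h$, because $q$ is convex. However, $q(\nu_h)$ is a \emph{concave} function of $e^{\lambda n\nu_h}=e^{\lambda S_{h-1}}/e^{\lambda S_h}$, provided the linear coefficient of $q$ is not too small. So we do get a recursive upper bound on $\E e^{\lambda S_h}$, with no error term to accumulate over time.

Counting balls above a level goes back to \cite{ABKU}. Tail sums and monotone comparison are familiar from mean-field analyses of queues \cite{VDK,Mit}. Exponentiating $S_h$ is in the spirit of G\"artner's discrete Cole--Hopf transform \cite{Gar}. Condition \eqref{H1} is a comparison with the $(1+\beta)$-process, as in \cite{PTW,LS22}.

\section{The comparison lemma}

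Fix $\lambda\in(0,1]$. Put $\kappa=e^\lambda-1\le2\lambda$, and define the increasing function
\[
 T(p)=\lambda^{-1}\ln(1+\kappa p)\qquad(p\ge0).
\]
Call a polynomial $q(x)=bx+cx^2$ with $b,c\ge0$ a \emph{majorant} of the process if $\pi_h(t)\le q(\nu_h(t))$ always holds for all $h$ and $t$, and
\begin{equation}\label{eq:maj}
 b+2c\le n/2,\qquad 2c\le\lambda nb .
\end{equation}
Every majorant satisfies the tangent inequality
\begin{equation}\label{eq:tangent}
 q(x)\le q(y)+\frac{q'(y)}{\lambda n}\Big(e^{\lambda n(x-y)}-1\Big)\qquad(x,y\in[0,1]).
\end{equation}
Indeed, $q''\le\lambda nq'$ on $[0,1]$, so $q'(x)e^{-\lambda nx}$ is nonincreasing. The right side of \eqref{eq:tangent} minus the left side vanishes at $x=y$. Its derivative in $x$ is $e^{\lambda nx}\big(q'(y)e^{-\lambda ny}-q'(x)e^{-\lambda nx}\big)$, which is nonpositive for $x<y$ and nonnegative for $x>y$.

\begin{lemma}\label{lem:compare}
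Let $(a_i)_{i\in\Z}$ be a nonincreasing sequence in $[0,1]$ for which $D=\sum_{i<0}(1-a_i)$ and $\sum_{i\ge0}a_i$ are finite. Suppose that for each $i$ there is a majorant $q$, which may depend on $i$, with
\begin{equation}\label{eq:step}
 a_{i+1}\ge T(q(a_i)).
\end{equation}
Then for all $m\ge0$ and $J\in\Z$,
\[
 \Pr\big[\Gap(m)\ge D+J+1\big]\le n\sum_{i\ge J}a_i .
\]
\end{lemma}

\begin{proof}
Write $z^+=\max(z,0)$. For $h\in\Z$ and $u\in\mathbb R$ define
\[
 S_h(t)=\sum_v\big(X_v(t)-h\big)^+,\qquad B(u)=\int_u^\infty a_{\lfloor z\rfloor}\,dz,
\]
\[
 W_h(t)=\exp\Big(\lambda S_h(t)-\lambda n\,B\big(h-t/n-D\big)\Big).
\]
We show by induction on $t$ that
\begin{equation}\label{eq:inv}
 \E\,W_h(t)\le1\qquad\text{for all }h\in\Z .
\end{equation}

For $u\le0$ we have $B(u)\ge\int_u^0a_{\lfloor z\rfloor}\,dz\ge-u-D$, and $B\ge0$ everywhere. Hence $nB(h-D)\ge n(-h)^+=S_h(0)$. This is \eqref{eq:inv} for $t=0$.

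Now assume \eqref{eq:inv} at time $t$, and fix $h$. Define the deterministic numbers
\[
 u=h-t/n-D,\qquad i=\lfloor u\rfloor,\qquad y=B(u-1)-B(u).
\]
Since the sequence is nonincreasing,
\[
 0\le y\le a_{i-1}\qquad\text{and}\qquad nB(u-1/n)-nB(u)\ge a_i .
\]
By \eqref{eq:step} there is a majorant $q$ with $a_i\ge T(q(a_{i-1}))\ge T(q(y))$, so that $1+\kappa q(y)\le e^{\lambda a_i}$.

The next ball increases $S_h$ by one with probability $\pi_h(t)\le q(\nu_h(t))$, and otherwise leaves it unchanged. Therefore
\[
 \E[W_h(t+1)\mid\mathcal F_t]\le e^{-\lambda a_i}\,W_h(t)\,\big(1+\kappa q(\nu_h(t))\big).
\]
Since $S_{h-1}(t)-S_h(t)=n\nu_h(t)$, we have $e^{\lambda n(\nu_h(t)-y)}=W_{h-1}(t)/W_h(t)$. Apply \eqref{eq:tangent} with $x=\nu_h(t)$, and put $w=\kappa q'(y)/(\lambda n)$. This gives
\[
 \E[W_h(t+1)\mid\mathcal F_t]\le e^{-\lambda a_i}\Big(\big(1+\kappa q(y)-w\big)\,W_h(t)+w\,W_{h-1}(t)\Big).
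\]
We have $0\le w\le1$, because $\kappa\le2\lambda$ and $0\le q'(y)\le n/2$. So both coefficients are nonnegative, and they are deterministic. Taking expectations and using the induction hypothesis,
\[
 \E\,W_h(t+1)\le e^{-\lambda a_i}\big(1+\kappa q(y)\big)\le1 .
\]
This proves \eqref{eq:inv}.

Finally, let $h=\lceil m/n+D+J\rceil$. By \eqref{eq:inv} and Jensen's inequality,
\[
 \E\,S_h(m)\le nB(h-m/n-D)\le nB(J)=n\sum_{i\ge J}a_i .
\]
If $\Gap(m)\ge D+J+1$, then some load exceeds $h$, so $S_h(m)\ge1$. Markov's inequality completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to write down a sequence satisfying \eqref{eq:step}. Take $\lambda=\beta/4$. We use the estimate
\begin{equation}\label{eq:T}
 T(p)\le p+\lambda p(1-p)\qquad(0\le p\le1).
\end{equation}
To see it, let $\xi$ be a Bernoulli variable with mean $p$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $e^{\lambda(T(p)-p)}=\E e^{\lambda(\xi-p)}\le1+\lambda^2p(1-p)\le e^{\lambda^2p(1-p)}$.

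\paragraph{Step 1: a logistic sequence.}
This step uses only \eqref{H1}, $\beta>0$ and $(1-\beta)n\ge8$. These make
\[
 q_0(x)=x-\beta x(1-x)=(1-\beta)x+\beta x^2
\]
a majorant. Put $\rho=1+\beta/2$. For $x\in[0,1]$ we have $q_0(x)\le x$ and $1-q_0(x)\le2(1-x)$, so \eqref{eq:T} gives
\[
 T(q_0(x))\le x-\frac\beta2x(1-x)\le\frac{x}{1+\frac\beta2(1-x)}=\frac{x}{x+\rho(1-x)} .
\]
The last expression maps $1/(1+\rho^i)$ to $1/(1+\rho^{i+1})$. Hence the sequence
\begin{equation}\label{eq:logistic}
 a_i=\frac1{1+\rho^i}
\end{equation}
satisfies \eqref{eq:step}, and it has $D\le\sum_{i\ge1}\rho^{-i}=2/\beta$.

\paragraph{Step 2: faster decay for small values.}
Let $1\le j\le k-1$. We claim that
\[
 q_j(x)=24d_jx+x^2/d_j
\]
is a majorant. If $\nu\le d_j$, then $\pi\le q_j(\nu)$ by \eqref{H2}. Otherwise $\pi\le\nu\le\nu^2/d_j$ by \eqref{H1}. To check \eqref{eq:maj}, note that $n\ge e^{900}$ and
\begin{equation}\label{eq:d}
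 d_j^2=2^{-L^j}\ge e^{-L^{k-1}}=n^{-1/L}\ge n^{-1/2}.
\end{equation}
Thus $24d_j+2/d_j\le24+2n^{1/4}\le n/2$. Also $\beta nd_j^2\ge1$, so $\lambda n\cdot24d_j=6\beta nd_j\ge2/d_j$. This proves the claim.

If $0\le x\le d_j^2$, then $q_j(x)\le25d_jx\le1$. Since $\lambda\le\frac18$, inequality \eqref{eq:T} gives $T(q_j(x))\le32d_jx=2^{5-L^j/2}x$. As $L^j\ge30$, we conclude that
\begin{equation}\label{eq:fast}
 T(q_j(x))\le2^{-L^j/3}\,x\qquad\text{for }0\le x\le2^{-L^j}.
\end{equation}

\paragraph{Step 3: joining the pieces.}
Use \eqref{eq:logistic} for all $i\le I:=\lceil2L/\beta\rceil$. Since $\rho\ge2^{\beta/2}$, we have $a_I\le2^{-L}$. Continue the sequence in phases $j=1,\dots,k-1$, where each step of phase $j$ is
\[
 a_{i+1}=2^{-L^j/3}\,a_i .
\]
Each phase $j<k-1$ lasts $\lfloor3L\rfloor$ steps, and phase $k-1$ lasts forever.

Since $L^j+\lfloor3L\rfloor L^j/3\ge L^{j+1}$, every phase $j$ starts from a value at most $2^{-L^j}$. By \eqref{eq:fast}, the whole sequence therefore satisfies \eqref{eq:step}.

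Let $J=I+(k-2)\lfloor3L\rfloor+\lfloor18L\rfloor$. Using $L^k=\ln n$ and $2^6>e^4$,
\[
 a_J\le2^{-L^{k-1}-\lfloor18L\rfloor L^{k-1}/3}\le2^{-6L^k-1}\le\tfrac12n^{-4}.
\]
Each later term is at most half the previous one, so $n\sum_{i\ge J}a_i\le n^{-3}$. Moreover,
\[
 D+J+1\le\frac2\beta+\Big(\frac{2L}\beta+1\Big)+(3k+12)L+1\le\Big(3k+12+\frac3\beta\Big)L .
\]
Lemma~\ref{lem:compare} now gives the theorem. \qed

\section{Deduction of Theorem A}\label{sec:check}

Let $L\ge30$. The $k$-quantile process is $\frac1{12}$-relaxed, because $np_{n/3}=\delta_{k-1}+\delta_k\le\frac23$ and $np_{2n/3}=1+\delta_k\ge\frac43$.

Consider any $\varepsilon$-relaxed process. Let $F:[0,1]\to[0,1]$ interpolate the values $F(r/n)=p_1+\dots+p_r$ linearly. The bins of load at least $h$ are exactly the $n\nu_h(t)$ heaviest, however ties are ranked. So $\pi_h(t)=F(\nu_h(t))$.

The function $x-F(x)$ is concave, since $p_r$ is nondecreasing. It is at least $4\varepsilon x$ on $[0,\frac14]$ and at least $4\varepsilon(1-x)$ on $[\frac34,1]$. By concavity it is at least $\varepsilon$ in between. In all three ranges it is at least $4\varepsilon x(1-x)$. So \eqref{H1} holds with $\beta=\min(4\varepsilon,\frac12)$.

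By \eqref{eq:d} we have $d_j\le\delta_{k-j}\le d_j+1/n\le2d_j$. Every rank $r\le d_jn$ thus has $p_r\le6\cdot2\delta_{k-j}/n\le24d_j/n$, which gives \eqref{H2}.

For $\varepsilon=\frac1{12}$, Theorem~\ref{thm:main} yields
\[
 \Pr\Big[\Gap(m)\le(3k+21)(\ln n)^{1/k}\Big]\ge1-n^{-3}\qquad\text{for every }m\ge1 .
\]
This implies Theorem~A. \qed

\medskip
For any other fixed $\varepsilon>0$ the same argument gives gap $O(kL)$, and the explicit bound $1000kL$ holds for all $\varepsilon\ge1/2000$.

\section{A by-product: two choices under heavy load}\label{sec:two}

\begin{corollary}
Let $8/n\le\eta\le1/9$, and suppose that \eqref{H1} holds with $\beta=1-\eta$, that is, $\pi\le\eta\nu+(1-\eta)\nu^2$. Then for all $m\ge0$ and all integers $s\ge1$,
\[
 \Pr\big[\Gap(m)\ge\log_2\log_2(1/\eta)+s+9\big]\le n(3\eta)^s .
\]
\end{corollary}

\begin{proof}
Take $\lambda=\beta/4$. Step~1 applies, with $\rho\ge13/9$ and $D\le9/4$. Use \eqref{eq:logistic} for $i\le5$, so that $a_5\le\frac16$. For $i\ge5$ put $a_{i+1}=3a_i\max(a_i,\eta)$. This sequence is decreasing. It satisfies \eqref{eq:step}, because $T(q_0(x))\le\frac54(\eta x+x^2)$ by \eqref{eq:T}.

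For $i\ge5$, as long as $a_i>\eta$, we have $3a_{i+1}=(3a_i)^2$. Hence $a_{5+r}\le\eta$ for $r=\lceil\log_2\log_2(1/\eta)\rceil$. From there on the terms decrease by the factor $3\eta\le\frac13$. For $J=r+s+4$ this gives $\sum_{i\ge J}a_i\le\frac32\eta(3\eta)^{s-1}\le(3\eta)^s$. Now apply Lemma~\ref{lem:compare}.
\end{proof}

In the two-choice process each ball joins the lighter of two independent uniform bins, so $\pi=\nu^2$. For $n\ge72$ we may take $\eta=8/n$, and obtain
\[
 \Pr\big[\Gap(m)\ge\log_2\log_2n+s+9\big]\le n\,(24/n)^s\qquad\text{for all }m\ge0 .
\]
This is the two-choice upper bound of \cite{BCSV}, with an additive $O(1)$ term and any prescribed polynomially small failure probability.

\end{document}
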